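\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[1]{\|#1\|_{\wedge}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact radii of convergence and optimal settling lengths for entropy rate expansions of Hidden Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy rate of a Hidden Markov Process can be expanded around the noiseless limit and around the memoryless limit, and each coefficient is determined by a finite system. We find the exact radius of convergence of both expansions for the symmetric binary process. The low-noise radius is $\frac12\big(\frac{1-p}{\sqrt{1-2p}}-1\big)$, and the almost-memoryless series converges for all $0<p<1$, whatever the noise. For general alphabets we give explicit discs of convergence and compute the coefficients in polynomial time. We also allow forbidden transitions, and reduce the system length needed at order $k$ from about $6k$ to the optimal $2k+2$.
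\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $\{X_N\}$ on $\Sigma=\{1,\ldots,s\}$, $s\ge2$, with transition matrix $M=\{m_{ij}\}$ and stationary row vector $\pi$. The chain is read through a memoryless channel $R=\{r_{iy}\}$ with a finite output alphabet, so that $P(Y_N=y|X_N=i)=r_{iy}$. The output $\{Y_N\}$ is a {\it Hidden Markov Process (HMP)}. Write $[Y]_i^j=(Y_i,\ldots,Y_j)$ and
$$H_N=H([Y]_1^N),\qquad C_N=H_N-H_{N-1}=H(Y_N|[Y]_1^{N-1}).$$
The numbers $C_N$ decrease to the entropy rate $\bar H$ \cite{Cover}. Logarithms are natural, and $h$ is the binary entropy function.

Zuk, Domany, Kanter and Aizenman \cite{ZDKA} studied $\bar H$ in two regimes. In the {\it High-SNR} regime, $R=I+\eps T$. In the {\it Almost-Memoryless (A-M)} regime, $M=U+\delta T$, where all entries of $U$ equal $1/s$. Let $C_N^{(k)}$ and $C^{(k)}$ be the $k$-th Taylor coefficients of $C_N$ and $\bar H$. The main result of \cite{ZDKA} is that the coefficients settle:
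\begin{equation}\label{old}
N\ge\lceil (k+3)/2\rceil\ \Rightarrow\ C_N^{(k)}=C^{(k)} .
\end{equation}
In the High-SNR regime this was proved for strictly positive $M$, assuming analyticity on some common disc. The basic example is the {\it symmetric binary} process,
$$M=\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix},\qquad R=\begin{pmatrix}1-\eps&\eps\\\eps&1-\eps\end{pmatrix},$$
for which the A-M parameter is $\delta=\frac12-p$.

Han and Marcus \cite{HM2} extended (\ref{old}) to a class of processes called Black Holes, and noted that analyticity there follows from \cite{HM1}. In \cite{HM3} they treated weak Black Holes, which include chains with forbidden transitions. Terms $\eps^k\log\eps$ then appear, and the expansion to order $k$ is obtained from $C_{6k+7}$. Less is known about where the Taylor series converge. For binary examples, \cite{HM1,HMP} give numerical lower bounds on the radius, and \cite{ZKD,ZDKA} extrapolate it from the first few coefficients. To our knowledge it has not been determined for the symmetric binary process in either regime.

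Here we replace the unspecified disc in the theorem of \cite{ZDKA} by an explicit one, which for the symmetric binary process is exact. We also find the optimal settling lengths, both with and without forbidden transitions.

Section \ref{sec:finite} treats general alphabets. It gives explicit discs in both regimes, improves $6k+7$ to $2k+3$ for the same terms, and shortens (\ref{old}) by one site in the A-M regime. Section \ref{sec:coeff} computes the coefficients in polynomial time, which answers the request in \cite{ZDKA} for a method faster than exponential enumeration. Section \ref{sec:radius} contains our main results, Thms. \ref{thm:exact} and \ref{thm:two}, which determine the two radii exactly.

\section{From finite histories to the entropy rate}\label{sec:finite}

Let $\one$ be the column vector of ones, $D_y=\diag(r_{1y},\ldots,r_{sy})$ and $A_y=MD_y$. For a word $w=y_1\cdots y_n$ put $A_w=A_{y_1}\cdots A_{y_n}$. Then $P(w)=\pi A_w\one$. The conditional probabilities $q(y|w)=P(wy)/P(w)$ are produced by the usual filter. It starts from $u=\pi$, and on reading $y$ it computes
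\begin{equation}\label{filter}
q=uD_y\one,\qquad v=uD_y/q,\qquad u'=vM .
\end{equation}
We call $u$ the prediction and $v$ the posterior.

We use these formulas for complex parameters as well. The vectors $u,v$ still have sum one, and $\sum_aP(aw)=\sum_bP(wb)=P(w)$. Wherever all $q(y|w)$ have positive real part,
\begin{equation}\label{CN}
C_N=-\sum_{|w|=N-1}\sum_yP(wy)\log q(y|w),
\end{equation}
with the principal logarithm, is the analytic continuation of $C_N$.

\subsection{The High-SNR Regime}

Let $R=I+\eps T$, where $T\ne0$ has zero row sums and $t_{ij}\ge0$ for $i\ne j$. Put $\tau=\max_i|t_{ii}|$.

\begin{theorem}\label{thm:snr}
Suppose $m=\min_{i,j}m_{ij}>0$. Then all $C_N$ and $\bar H$ are analytic in the disc
$$|\eps|<\rho_1=\frac{m^2}{4\tau(1+m)^3}.$$
In this disc, for $N\ge2$ and a constant $K$ depending only on $m$,
$$|C_N-\bar H|\le K\,\frac{(|\eps|/\rho_1)^{2N-2}}{1-(|\eps|/\rho_1)^2}.$$
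\end{theorem}

The bound contains (\ref{old}). Thm. \ref{thm:exact} will show that $\rho_1$ is asymptotically optimal as $m\to0$, including the constant $1/4$.

The next theorem drops positivity. It covers $R=I+\eps T$ with any irreducible $M$. Taking for $R$ a fixed $0$--$1$ matrix, it also covers all the families of \cite{HM3}.

\begin{theorem}\label{thm:zeros}
Let $M(\eps),R(\eps)$ be analytic at $0$ and stochastic for small $\eps\ge0$, with $M(\eps)$ irreducible for $\eps>0$. Suppose each $A_y(0)$ has rank at most one. Then, as $\eps\downarrow0$, $C_N-\bar H=O(\eps^{(N-1)/2})$ for $N\ge2$. There are asymptotic expansions
$$C_N\sim\sum_{k\ge0}\big(g_N^{(k)}+f_N^{(k)}\log\eps\big)\eps^k,\qquad \bar H\sim\sum_{k\ge0}\big(g^{(k)}+f^{(k)}\log\eps\big)\eps^k,$$
and
$$N\ge2k+1\ \Rightarrow\ f_N^{(k)}=f^{(k)},\qquad N\ge2k+2\ \Rightarrow\ g_N^{(k)}=g^{(k)}.$$
Neither threshold can be lowered, for any $k\ge1$.
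\end{theorem}

The existence of the expansion of $\bar H$ is due to \cite{HM3}, where $g^{(k)}$ and $f^{(k+1)}$ are read from $C_{6k+7}$.

The proofs use two ideas. First, the dependence between the two ends of a word is controlled by $2\times2$ minors, as in the theory of filter stability \cite{AZ}. Second, the Schwarz lemma turns a high order of vanishing at the origin into convergence on a disc.

For a matrix $B$, let $\wn{B}$ be the sum of the absolute values of its $2\times2$ minors. The Cauchy--Binet formula gives $\wn{BB'}\le\wn{B}\wn{B'}$.

\begin{lemma}\label{lem:sqrt}
For every stationary HMP and $N\ge2$,
$$0\le C_N-\bar H\le s\Big(\sum_y\wn{A_y}^{1/2}\Big)^{N-1}.$$
\end{lemma}

\begin{proof}
Let $n=N-1$. By data processing,
$$C_N-\bar H=I([Y]_{-\infty}^0;Y_N|[Y]_1^n)\le I(X_0;X_n|[Y]_1^n).$$
Given $[Y]_1^n=w$, the pair $(X_0,X_n)$ has law $J=\diag(\pi)A_w/P(w)$. Since $\pi_i\pi_k\le1/4$ for $i\ne k$, we have $4\wn{J}\le\wn{A_w}/P(w)^2$. The marginals of $J$ satisfy
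$$J_{ij}-J_{i\cdot}J_{\cdot j}=\sum_{k,l}(J_{ij}J_{kl}-J_{il}J_{kj}),$$
so $\sum_{i,j}|J_{ij}-J_{i\cdot}J_{\cdot j}|\le4\wn{J}$.

The function $\phi(x)=-x\log x$ has $\int_0^1\phi'^2=1$, and hence $|\phi(x)-\phi(x')|\le|x-x'|^{1/2}$ on $[0,1]$. Thus the mutual information of $J$ is
$$\sum_{i,j}\big[\phi(J_{i\cdot}J_{\cdot j})-\phi(J_{ij})\big]\le s\,(4\wn{J})^{1/2}\le s\,\wn{A_w}^{1/2}/P(w).$$
Multiply by $P(w)$, sum over $w$, and use submultiplicativity.
\end{proof}

When no word is rare, the square root improves to a square. For letters $a,b$ define
\begin{equation}\label{Delta}
\Delta=P(awb)P(w)-P(aw)P(wb)=\det\left[\begin{pmatrix}\pi D_a\\ \pi\end{pmatrix}A_wM\begin{pmatrix}D_b\one&\one\end{pmatrix}\right].
\end{equation}
Let $\psi(x)=(1+x)\log(1+x)-x=\sum_{j\ge2}\frac{(-x)^j}{j(j-1)}$. Note that $|\psi(x)|\le|x|^2$ for $|x|<1$.

\begin{lemma}\label{lem:chi}
If all $q(y|w)$ have positive real part, then
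$$C_N-C_{N+1}=\sum_{|w|=N-1}\sum_{a,b}\frac{P(aw)P(wb)}{P(w)}\,\psi\!\left(\frac{\Delta}{P(aw)P(wb)}\right).$$
\end{lemma}

\begin{proof}
By (\ref{CN}), the left side is $\sum P(awb)\,[\log q(b|aw)-\log q(b|w)]$. Both arguments lie in the right half plane, so the bracket is the principal logarithm of their ratio. This ratio is $1+\Delta/(P(aw)P(wb))$. The linear term of $\psi$ contributes nothing, because $\sum_{a,b}\Delta=0$.
\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $M,R,\pi$ be analytic in a parameter $t$ for $|t|<\rho_0$. Suppose that in this disc, for constants $c>0$ and $S\geq 1$ and all $w,y$,
$$\re q(y|w)\ge c,\qquad\sum_y|q(y|w)|\le S.$$
Suppose also that $C_N-C_{N+1}=O(t^{2N-\ell})$ at $t=0$ for each $N$, where $\ell\in\{0,2\}$ is fixed. Put $\kappa=|t|\sqrt S/\rho_0$. Then $C_N$ converges on the disc $\kappa<1$ to an analytic function $\bar H$, and
$$|C_N-\bar H|\le K(c,S)\,\frac{\kappa^{2N-\ell}}{1-\kappa^2}.$$
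\end{lemma}

\begin{proof}
We have $|\log q|\le L:=|\log c|+\log S+2$, so (\ref{CN}) gives $|C_N|\le LS^N$. By the Schwarz lemma,
$$|C_N-C_{N+1}|\le2LS^{N+1}(|t|/\rho_0)^{2N-\ell}=2LS^{1+\ell/2}\kappa^{2N-\ell}.$$
Sum over $N$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:snr}]
Let $\tau|\eps|<m^2/(4(1+m)^2)$. We claim that every prediction satisfies
\begin{equation}\label{inv}
\re u_j\ge m/2\ \text{ for all }j,\qquad\|u\|_1\le1+m .
\end{equation}
This holds for $\pi$. Assume it for $u$ and read $y$. Since $q=u_y+\eps(uT)_y$ and $|t_{ij}|\le\tau$,
$$\re q\ge\frac m2-\frac{m^2}{4(1+m)}\ge\frac{m}{2(1+m)} .$$
For $i\ne y$ we have $v_i=\eps u_it_{iy}/q$, so
$$\sum_{i\ne y}|v_i|\le\tau|\eps|(1+m)/|q|\le m/2.$$
If $M_i$ denotes the $i$-th row of $M$, then $u'=M_y+\sum_{i\ne y}v_i(M_i-M_y)$. The entries of $M_i-M_y$ have modulus at most $1$, and $\|M_i-M_y\|_1\le2$. So $u'$ satisfies (\ref{inv}), which proves the claim. It follows also that
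$$\sum_y|q(y|w)|\le(1+2\tau|\eps|)\|u\|_1\le(1+m)^2.$$

At $\eps=0$ each $A_y$ has rank one, so $\wn{A_y}=O(\eps)$. By (\ref{Delta}), $\Delta=O(\eps^{N-1})$ for $|w|=N-1$. All word probabilities are positive at $\eps=0$, so Lemma \ref{lem:chi} gives $C_N-C_{N+1}=O(\eps^{2N-2})$. Apply Lemma \ref{lem:schwarz} with $\ell=2$ and $S=(1+m)^2$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:zeros}]
Again $\wn{A_y}=O(\eps)$, and Lemma \ref{lem:sqrt} gives the first assertion.

By Cramer's rule $\pi(\eps)$ is meromorphic at $0$. It is bounded for $\eps>0$, and so it is analytic at $0$. Each $P(w)$ is therefore either identically zero, or a power of $\eps$ times an analytic function that is positive at $0$. This gives the expansion of $C_N$.

For $N'>N$ we have $C_N-C_{N'}=O(\eps^{(N-1)/2})$. This is $O(\eps^k)$ if $N\ge2k+1$, and $o(\eps^k)$ if $N\ge2k+2$. So $f_N^{(k)}$ and $g_N^{(k)}$ settle as stated. The settled values give an expansion of $\bar H$, since $\bar H=C_{2k+2}+o(\eps^k)$.

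For optimality take the symmetric binary process with $p=1$. After flipping every second output, we have repeated noisy readings of one fair bit $X$. Hence $\bar H=h(\eps)$ and $C_N-\bar H=I(X;Y_N|[Y]_1^{N-1})$, to which every word contributes a nonnegative amount.

For $N=2k+1$, a word with $k$ zeros and $k$ ones contributes
$$(\eps(1-\eps))^k\,[\log2-h(\eps)].$$
All terms preceding $g^{(k)}\eps^k$ have settled, so $g_N^{(k)}\ne g^{(k)}$. For $N=2k$, a word with $k$ zeros and $k-1$ ones contributes
$$\tfrac12(\eps(1-\eps))^{k-1}\big[h(2\eps(1-\eps))-h(\eps)\big]\sim\tfrac12\eps^k\log(1/\eps).$$
All orders below $k$ have settled, so $f_N^{(k)}\ne f^{(k)}$.
\end{proof}

\subsection{The Almost-Memoryless Regime}

Now let $M=U+\delta T$, where $T\ne0$ has zero row sums. The channel $R$ is arbitrary, and we delete output letters that never occur. Put $\sigma=s\max_{i,j}|t_{ij}|$. Then $1/\sigma$ is the largest $\delta$ for which both $U+\delta T$ and $U-\delta T$ are stochastic.

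\begin{theorem}\label{thm:am}
For every $s$ and $R$, all $C_N$ and $\bar H$ are analytic in the disc $|\delta|<24^{-1/4}/\sigma$, which has radius greater than $0.45/\sigma$. Moreover,
$$N\ge\lceil(k+1)/2\rceil\ \Rightarrow\ C_N^{(k)}=C^{(k)}.$$
\end{theorem}

\begin{proof}
Let $|\delta|<1/(2\sigma)$. Let $\mathcal U$ be the set of vectors $u$ with sum one and $|su_j-1|\le1/\sqrt2$ for all $j$. For $u\in\mathcal U$ we have $|u_j|\le\sqrt2\re u_j$. Since the numbers $su_j-1$ have mean zero, Cauchy--Schwarz also gives $\|u\|_1\le\sqrt{3/2}$.

If $v$ has sum one and $\|v\|_1\le\sqrt2$, then
$$|s(vM)_j-1|=s|\delta(vT)_j|\le\sqrt2\,\sigma|\delta|\le1/\sqrt2,$$
so $vM\in\mathcal U$. In particular $\mathcal UM\subset\mathcal U$. Therefore
$$\pi=\lim_ns^{-1}\one^tM^n=s^{-1}\one^t\sum_{k\ge0}\delta^kT^k$$
is analytic and lies in $\mathcal U$. The series converges because $\|vT\|_1\le\sigma\|v\|_1$.

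If $u\in\mathcal U$, then in (\ref{filter})
$$\re q\ge(1-1/\sqrt2)\,s^{-1}\sum_ir_{iy}>0,\qquad\|v\|_1\le\frac{\sum_ir_{iy}|u_i|}{\re q}\le\sqrt2 .$$
So all predictions lie in $\mathcal U$, and $\sum_y|q(y|w)|\le\|u\|_1\le\sqrt{3/2}$.

In this regime both $\wn{A_y}$ and $\wn{M}$ are $O(\delta)$. Thus $\Delta=O(\delta^N)$ for $|w|=N-1$, and Lemma \ref{lem:chi} gives $C_N-C_{N+1}=O(\delta^{2N})$. Apply Lemma \ref{lem:schwarz} with $\ell=0$ and $S=\sqrt{3/2}$.
\end{proof}

\section{Computing the series coefficients}\label{sec:coeff}

Instead of enumerating words, we follow the moments of the filter. Moment expansions are a familiar tool for products of random matrices, see for example \cite{DH}. They are effective here because a moment of degree $j$ vanishes to order $j$.

\subsection{General alphabets}

\begin{proposition}\label{prop:alg}
Fix the alphabets. In the setting of Thm. \ref{thm:snr} or Thm. \ref{thm:am}, the coefficients $C^{(0)},\ldots,C^{(k)}$ can be computed in $k^{O(s)}$ arithmetic operations and a number of logarithms independent of $k$.
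\end{proposition}

\begin{proof}
Consider the High-SNR regime. For a word $w$ ending in $y$, let $x(w)=(v_i)_{i\ne y}$. This vector is $O(\eps)$ and determines the posterior $v$. For a multi-index $\alpha$, set
$$\nu_n(y,\alpha)=\sum_{|w|=n,\ w_n=y}P(w)\,x(w)^\alpha .$$
If the next letter is $b$, then $q$ is a polynomial in $(\eps,x)$ with constant term $m_{yb}>0$. The new coordinates are $x_i'=\eps t_{ib}(vM)_i/q$, $i\ne b$. Hence $q\,(x')^\alpha$ and $q\log q$ are power series in the $s$ variables $(\eps,x)$. Modulo $\eps^{k+1}$, only their $\binom{k+s}{s}$ monomials of total degree at most $k$ matter.

Replacing each monomial in $x$ by the corresponding moment expresses $\nu_{n+1}$ and $C_{n+1}$ linearly through the $\nu_n(y,\alpha)$ with $|\alpha|\le k$. The initial moments $\nu_1$ are sums of a single term. One step costs $k^{O(s)}$ operations, and by Thm. \ref{thm:snr} at most $k+2$ steps are needed.

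In the A-M regime use $x=u-s^{-1}\one^t=O(\delta)$ instead. Then $x'=\delta\,uD_bT/q$, and $q$ has constant term $s^{-1}\sum_ir_{ib}>0$. The same argument applies.
\end{proof}

\subsection{The symmetric binary High-SNR expansion}

Assume $0<p<1/2$. Flipping every second symbol exchanges $p$ and $1-p$, so this covers $p>1/2$ too. Put
$$\lambda=1-2p,\qquad z=-\lambda\eps(1-\eps),\qquad z_*=p^2/4 .$$
In the variable $z$, which is positive for {\it negative} noise, the moment recursion has no cancellations. Its coefficients, for $j\ge2$ and $i\ge0$, are
$$L_{ji}=\binom{i+j-2}{i}\Big[p^{1-i-j}+(-1)^i(1-p)^{1-i-j}\Big],\qquad W_j=\frac{p^{1-j}+(-1)^j(1-p)^{1-j}}{j(j-1)} .$$
They are all positive, because $p<1-p$.

\begin{proposition}\label{prop:pos}
For $N\ge2$, $C_N$ is a function of $z$, analytic on a neighborhood of the disc $|z|\le z_*$, and $C_N\ge0$ at $z=z_*$. Write
$$h(p)-C_N=\sum_{k\ge1}\gamma_{N,k}z^k.$$
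Then $0<\gamma_{N,k}\le\gamma_{N+1,k}$, with equality if and only if $k\le2N-3$. The settled values $\gamma_k$ are given by the following identities of formal power series:
\begin{equation}\label{rec}
\sum_{k\ge1}\gamma_kz^k=2z\log\frac{1-p}p+\sum_{j\ge2}W_j\nu_j,\qquad \nu_0=1,\quad\nu_1=2z,\quad\nu_j=z^j\sum_{i\ge0}L_{ji}\nu_i\quad(j\ge2).
\end{equation}
\end{proposition}

\begin{proof}
Let $q_n=q(y_n|y_1\cdots y_{n-1})$, so that $q_1=1/2$. Let $u$ and $v$ now denote the probabilities of $X_n=y_n$ before and after reading $y_n$. Then $q_n=\eps+(1-2\eps)u$ and $v=(1-\eps)u/q_n$, which give
$$(1-2\eps)(2v-1)=1-2\eps(1-\eps)/q_n.$$
The probability that $Y_{n+1}\ne y_n$ is $\frac12-\frac12\lambda(1-2\eps)(2v-1)$. With $x_n=z/q_n$ we obtain
\begin{equation}\label{cf}
q_{n+1}=\begin{cases}p-x_n,&y_{n+1}\ne y_n,\\ 1-p+x_n,&y_{n+1}=y_n.\end{cases}
\end{equation}
Multiplying by $q_1\cdots q_n$ shows inductively that every $P(w)$ is a polynomial in $z$. From now on $z$ is an independent variable.

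Let $|z|\le z_*$. Then $|x_1|\le p/2$. If $|x_n|\le p/2$, then $\re q_{n+1}\ge p/2$, and so $|x_{n+1}|\le p/2$. This is Worpitzky's argument for continued fractions \cite{Wall}. It shows that $C_N$ is analytic near the closed disc. At $z=z_*$ the two values in (\ref{cf}) are positive and sum to one. There $C_N$ is a true conditional entropy, and hence nonnegative.

Define $\nu_{n,j}=\sum_{|w|=n}P(w)\,x_n^j$, which is $O(z^j)$. We have $\nu_{n,0}=1$ and $\nu_{1,j}=(2z)^j$. Also $\nu_{n,1}=2z$, because $P(w)/q_n$ is the probability of $w$ without its last letter. For $j\ge2$, (\ref{cf}) and the binomial series give
\begin{equation}\label{mom}
\nu_{n+1,j}=z^j\sum_{|w|=n}P(w)\big[(p-x_n)^{1-j}+(1-p+x_n)^{1-j}\big]=z^j\sum_{i\ge0}L_{ji}\,\nu_{n,i}.
\end{equation}
Since $C_{n+1}=\sum_{|w|=n}P(w)\,h(p-x_n)$, expanding $h$ at $p$ gives
\begin{equation}\label{Cmom}
h(p)-C_{n+1}=2z\log\frac{1-p}p+\sum_{j\ge2}W_j\,\nu_{n,j}.
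\end{equation}
Taking $n=1$ shows that $\gamma_{2,k}>0$ for all $k\ge1$.

Call a power series {\it positive from degree $d$} if its coefficients vanish below degree $d$ and are all positive from degree $d$ on. By strict convexity, $L_{j0}=p^{1-j}+(1-p)^{1-j}>2^j$. So for $j\ge2$,
$$\nu_{2,j}-\nu_{1,j}=z^j\Big[L_{j0}-2^j+\sum_{i\ge1}L_{ji}(2z)^i\Big]$$
is positive from degree $j$. When two consecutive instances of (\ref{mom}) are subtracted, the terms $i=0,1$ cancel. By induction, $\nu_{n+1,j}-\nu_{n,j}$ is positive from degree $2n+j-2$. Then (\ref{Cmom}) shows that $C_N-C_{N+1}$ is positive from degree $2N-2$. This is the assertion about $\gamma_{N,k}$. Finally, the coefficients of $\nu_{n,j}$ settle as $n\to\infty$, and (\ref{mom}) and (\ref{Cmom}) become (\ref{rec}).
\end{proof}

In (\ref{rec}), the coefficient of $z^k$ in $\nu_j$ involves only coefficients of degree $k-j$. So $\gamma_1,\ldots,\gamma_k$ cost $O(k^3)$ operations. The first three are
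$$\gamma_1=2\log\frac{1-p}{p},\qquad\gamma_2=\frac{1}{2p^2(1-p)^2},\qquad\gamma_3=\frac{128\lambda(2-\lambda^2)}{3(1-\lambda^2)^4}.$$
They reproduce the values of $C^{(1)},C^{(2)},C^{(3)}$ listed in \cite{ZKD}.

\section{Radius of convergence}\label{sec:radius}

\subsection{The High-SNR radius}

\begin{theorem}\label{thm:exact}
For the symmetric binary process with $0<p<1/2$, the series $\sum_kC^{(k)}\eps^k$ has radius of convergence exactly
$$\rho(p)=\frac12\left(\frac{1-p}{\sqrt{1-2p}}-1\right).$$
In addition:
\begin{enumerate}
\item $(-1)^{k-1}C^{(k)}>0$ for every $k\ge1$.
\item $\sum_{k\ge1}|C^{(k)}|\rho(p)^k\le h(p)$, and the series sums to $\bar H$ for $0\le\eps\le\min(\rho(p),1)$.
\item For $N\ge2$, $C_N^{(k)}=C^{(k)}$ if and only if $k\le2N-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\Gamma(z)=\sum_k\gamma_kz^k$ has radius exactly $z_*$.

By Prop. \ref{prop:pos}, at $z=z_*$ we have $\sum_k\gamma_{N,k}z_*^k=h(p)-C_N\le h(p)$. Monotone convergence gives $\Gamma(z_*)\le h(p)$, and also $C_N\to h(p)-\Gamma$ uniformly on $|z|\le z_*$. In particular,
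\begin{equation}\label{zseries}
\bar H=h(p)-\Gamma(z)\qquad\text{whenever }0\le\eps\le1\text{ and }|z|\le z_* .
\end{equation}

Suppose that the radius of $\Gamma$ exceeds some $z_0>z_*$. Since $0<\gamma_{N,k}\le\gamma_k$, every $C_N$ continues analytically to a neighborhood of $|z|\le z_0$. So does every $H_N=\log2+C_2+\cdots+C_N$.

Run (\ref{cf}) at $z=z_0$ along the alternating sequence $0101\cdots$. As long as $q_n>0$,
$$q_{n+1}=p-z_0/q_n\le q_n-(2\sqrt{z_0}-p).$$
Since $2\sqrt{z_0}>p$, there is a first $N$ with $q_N\le0$. The alternating word of length $N$ then has $P(w)\le0$ at $z_0$.

All the polynomials $P(w)$ with $|w|=N$ are positive at $z=0$. Let $\zeta\in(0,z_0]$ be the smallest positive zero of any of them, and let $k_w\ge0$ be its multiplicity in $P(w)$. By the identity theorem, $H_N=-\sum_wP(w)\log P(w)$ on $[0,\zeta)$. Thus, just to the left of $\zeta$,
$$H_N=G(z)-F(z)\log(\zeta-z),\qquad F=\sum_wk_wP(w),$$
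where $G$ is analytic at $\zeta$. The polynomial $F$ is positive on $[0,\zeta)$, so it is not identically zero. As $H_N$ is analytic at $\zeta$, the function $\log(\zeta-z)=(G-H_N)/F$ would extend meromorphically to $\zeta$. This is impossible, so the radius of $\Gamma$ is $z_*$.

To return to $\eps$, put $\eta=-\eps$, so that $z=\lambda(\eta+\eta^2)$. For $k\ge1$,
$$(-1)^{k-1}C^{(k)}=\sum_{k/2\le l\le k}\binom{l}{k-l}\lambda^l\gamma_l ,$$
and the same formula links $C_N^{(k)}$ to $\gamma_{N,l}$. With Prop. \ref{prop:pos}, this proves parts 1 and 3. All terms are positive, so for $\eta>0$
$$\sum_{k\ge1}|C^{(k)}|\eta^k=\Gamma\big(\lambda(\eta+\eta^2)\big).$$
The right side is finite exactly when $\lambda(\eta+\eta^2)\le p^2/4$, that is, when $\eta\le\rho(p)$. This gives the radius. Part 2 follows from $\Gamma(z_*)\le h(p)$ and (\ref{zseries}), by absolute convergence.
\end{proof}

For example, $\rho(0.2)\approx0.0164$. The series covers all noise levels $0\le\eps\le1/2$ exactly when $p\ge2\sqrt3-3\approx0.464$. As $p\to0$ we have $\rho(p)\sim p^2/4$, which matches the general bound of Thm. \ref{thm:snr} with $m=p$ and $\tau=1$. Part 1 confirms the sign pattern that was seen in the first few terms in \cite{ZDKA}.

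The point $\eps=-\rho(p)$ is known in another context. A binary symmetric channel with negative noise is the inverse of an ordinary one with crossover probability $D$, where $(1-2\eps)(1-2D)=1$. Under this correspondence, $-\rho(p)$ is Gray's critical distortion for the binary Markov source \cite{Gray}, beyond which the inverse channel produces negative weights. Thm. \ref{thm:exact} shows that the entropy rate itself is singular there, and that no complex singularity is closer to the origin.

\subsection{The Almost-Memoryless radius}

\begin{theorem}\label{thm:two}
Let $s=2$ and $M=U+\delta T$, and let $R$ be any channel.
\begin{enumerate}
\item The A-M series converges, and represents $\bar H$, for $|\delta|<1/\sigma$.
\item If the chain is symmetric, $\delta=\frac12-p$, and the rows of $R$ differ, then the radius is exactly $1/2$. In particular the series gives $\bar H$ for all $0<p<1$.
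\item If in addition $R$ is strictly positive, then $C_N^{(2N)}\ne C^{(2N)}$ for all $N\ge1$. Thus the settling length in Thm. \ref{thm:am} is optimal.
\end{enumerate}
\end{theorem}

The proof of part 1 uses an invariant complex cone, as in \cite{Rugh,HMP}. What carries it to the full disc is a lower bound on $|P(w)|$ that matches the minors in Lemma \ref{lem:chi}.

\begin{proof}
1) Fix $\kappa<1$ and let $|\delta|\le\kappa/\sigma$. Below, $K$ denotes constants depending only on $\kappa$ and $R$. For $v\in\mathbb C^2$ put
$$v^\pm=v_1\pm v_2,\qquad Q(v)=|v^+|^2-|v^-|^2=4\re(v_1\bar v_2).$$
Then $(vM)^+=v^+$ and $(vM)^-=\alpha v^++\theta v^-$, where
$$\alpha=\delta(t_{11}+t_{21}),\qquad\theta=\delta(t_{11}-t_{21})=\det M,\qquad|\alpha|+|\theta|=\sigma|\delta|\le\kappa .$$
Let $c=1-|\alpha|$, so that $|\theta|\le\kappa c$. By convexity,
$$|(vM)^-|^2\le(|\alpha||v^+|+c|v^-|)^2\le|\alpha||v^+|^2+c|v^-|^2.$$
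We therefore have
\begin{equation}\label{Q}
Q(vM)\ge c\,Q(v),\qquad Q(vD_y)=r_{1y}r_{2y}\,Q(v),\qquad Q(v)\ge0\ \Rightarrow\ |(vM)^-|\le\kappa|v^+| .
\end{equation}
The stationary vector has $\pi^+=1$ and $\pi^-=\alpha/(1-\theta)$, so $|\pi^-|\le\kappa$. By (\ref{Q}) and induction, every prediction has $|u^-|\le\kappa$, and hence
\begin{equation}\label{qlow}
\re q(y|w)\ge(1-\kappa)(r_{1y}+r_{2y})/2>0 .
\end{equation}
So each $C_N$ is analytic in $|\delta|<1/\sigma$, and Lemma \ref{lem:chi} applies.

For $w=y_1\cdots y_n$ with $n\ge1$, let $B_w=\prod_i\sqrt{r_{1y_i}r_{2y_i}}$. Suppose $Q(v)\ge0$. Use the last part of (\ref{Q}) for the first factor $M$ of $A_w$, and the first two parts for the remaining factors. This gives
$$|vA_w\one|^2\ge Q(vA_w)\ge(1-\kappa^2)\,c^{\,n}B_w^2\,|v^+|^2 .$$
Take $v=\pi$ and $v=\pi D_a$, and use (\ref{qlow}). We find that $|P(w)|$, $|P(aw)|$ and $|P(wb)|$ are all at least $K^{-1}c^{n/2}B_w$. On the other hand, (\ref{Delta}) gives
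\begin{equation}\label{D2}
\Delta=\pi_1\pi_2\,(r_{1a}-r_{2a})(r_{1b}-r_{2b})\,\theta^{n+1}B_w^2 .
\end{equation}

Words with $B_w=0$ contribute nothing in Lemma \ref{lem:chi}. For the others, the argument of $\psi$ has modulus at most $K(|\theta|/c)^n\le K\kappa^n$, which is below $1$ for large $n$. The corresponding term then has modulus at most
$$\frac{|\Delta|^2}{|P(w)P(aw)P(wb)|}\le K|\theta|^{2n}c^{-3n/2}B_w\le K\kappa^{2n}B_w .$$
By Cauchy--Schwarz, $\sum_wB_w=\big(\sum_y\sqrt{r_{1y}r_{2y}}\big)^n\le1$. Hence $|C_{n+1}-C_{n+2}|\le K\kappa^{2n}$ for large $n$, uniformly on $|\delta|\le\kappa/\sigma$. So $C_N$ converges locally uniformly on $|\delta|<1/\sigma$ to an analytic function, which equals $\bar H$ for real $\delta$.

2) Here $\sigma=2$, so it remains to exhibit a singularity at $p=0$. This comes from the rare-transitions behavior studied in \cite{PQ}, and we include a short proof of what is needed. Let
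$$\mathcal I(p)=\bar H-H(Y_1|X_1)=\lim_N\frac1NI([X]_1^N;[Y]_1^N).$$
The term $H(Y_1|X_1)$ does not depend on $p$, and $0\le\mathcal I(p)\le h(p)$. A radius larger than $1/2$ would therefore force $\mathcal I(p)=O(p)$. We show that $\mathcal I(p)/p\to\infty$.

Replacing each output, independently with probability $1/2$, by a uniform letter can only decrease $\mathcal I$. So we may assume that the rows $R_1\ne R_2$ of $R$ are strictly positive. For any $n$ we have $\bar H\ge H(Y_n|X_0,[Y]_1^{n-1})$, and hence
$$\mathcal I(p)\ge I(X_n;Y_n|X_0,[Y]_1^{n-1}).$$
Given $X_0=i$ and $[Y]_1^{n-1}$, let $\omega$ be the conditional probability that $X_n$ equals the other state $j$. For fixed $n$, positivity of $R$ gives $\omega=O(p)$ uniformly, while the mean of $\omega$ is $np+O(p^2)$. The conditional mutual information is $\omega D(R_j\|R_i)+O(\omega^2)$, where $D$ is relative entropy. Therefore
$$\liminf_{p\to0}\mathcal I(p)/p\ge n\min\{D(R_1\|R_2),D(R_2\|R_1)\}$$
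for every $n$, as required.

3) Now $\theta=2\delta$, and (\ref{D2}) holds also for the empty word, with $B_w=1$. Since $\psi(x)\sim x^2/2$, Lemma \ref{lem:chi} shows that $C_N-C_{N+1}$ has a strictly positive coefficient of $\delta^{2N}$. By Thm. \ref{thm:am}, $C_{N+1}^{(2N)}=C^{(2N)}$.
\end{proof}

Thm. \ref{thm:two} explains the contrast between the two regimes that was observed numerically in \cite{ZDKA}. Together with Prop. \ref{prop:alg}, it expresses the entropy rate of the symmetric binary process, for all $0<p<1$ and all noise levels, as a single convergent series whose terms are computable in polynomial time.

\section{Conclusion}

For the symmetric binary process, both expansions of the entropy rate now have a known radius of convergence. The High-SNR series stops at the negative noise level where long alternating words first receive negative weight. The A-M series reaches the ends of the physical range. For general alphabets we obtained explicit discs, optimal settling lengths and a polynomial-time method for the coefficients.

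Two questions remain. Outside the symmetric two-state case our radii are only lower bounds, and an exact High-SNR formula would need a substitute for the positivity in (\ref{rec}). Also, with forbidden transitions the expansion in Thm. \ref{thm:zeros} is only asymptotic, and we have not determined when it converges.

\begin{thebibliography}{99}

\bibitem{AZ} R. Atar and O. Zeitouni, ``Lyapunov exponents for finite state nonlinear filtering,'' {\it SIAM J. Control Optim.}, vol. 35, 1997.

\bibitem{Cover} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}. Wiley, 1991.

\bibitem{DH} B. Derrida and H. J. Hilhorst, ``Singular behaviour of certain infinite products of random $2\times2$ matrices,'' {\it J. Phys. A}, vol. 16, 1983.

\bibitem{Gray} R. M. Gray, ``Information rates of autoregressive processes,'' {\it IEEE Trans. Inf. Theory}, vol. 16, 1970.

\bibitem{HM1} G. Han and B. Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' {\it IEEE Trans. Inf. Theory}, vol. 52, pp. 5251--5266, 2006.

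\bibitem{HM2} G. Han and B. Marcus, ``Derivatives of entropy rate in special families of hidden Markov chains,'' {\it IEEE Trans. Inf. Theory}, vol. 53, pp. 2642--2652, 2007.

\bibitem{HM3} G. Han and B. Marcus, ``Asymptotics of entropy rate in special families of hidden Markov chains,'' arXiv:0810.2144.

\bibitem{HMP} G. Han, B. Marcus and Y. Peres, ``A note on a complex Hilbert metric with application to domain of analyticity for entropy rate of hidden Markov processes,'' arXiv:0905.2479.

\bibitem{PQ} Y. Peres and A. Quas, ``Entropy rate for hidden Markov chains with rare transitions,'' arXiv:1012.2086.

\bibitem{Rugh} H. H. Rugh, ``Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory,'' arXiv:math/0610354.

\bibitem{Wall} H. S. Wall, {\it Analytic Theory of Continued Fractions}. Van Nostrand, 1948.

\bibitem{ZDKA} O. Zuk, E. Domany, I. Kanter and M. Aizenman, ``Taylor series expansions for the entropy rate of Hidden Markov Processes,'' arXiv:cs/0510005.

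\bibitem{ZKD} O. Zuk, I. Kanter and E. Domany, ``The entropy of a binary Hidden Markov Process,'' {\it J. Stat. Phys.}, vol. 121, pp. 343--360, 2005.

\end{thebibliography}

\end{document}
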